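\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\proved}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof:}}{\proved\medskip}

\newtheorem{satz}{Proposition}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{folg}[satz]{Corollary}
\newtheorem{theorem}[satz]{Theorem}

\title{Real Lines in a Twistor Space\\ over a Definite Four-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a compact self-dual four-manifold with non-zero definite intersection
form it is shown that the twistor space and its real structure determine
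the twistor lines, and hence the conformal structure. In the simply
connected case the twistor lines are characterised among all real lines.
A Moishezon twistor space determines the conformal structure even without
its real structure.
\end{abstract}

\section{Introduction}

The twistor space of a self-dual four-manifold $M$ is a complex threefold
$Z$ with an antiholomorphic involution $\sigma$ and a fibration
$\pi:Z\to M$. The fibres, called twistor lines, are $\sigma$-invariant
smooth rational curves with normal bundle $\OO(1)^{\oplus2}$. Any curve
with these properties will be called a \emph{real line}. To recover the
conformal structure of $M$ one has to know which real lines are the
twistor lines.

Algebraic geometry usually supplies only $Z$ and $\sigma$. For example, a
generic twistor space of positive scalar curvature over $3\CC\PP^2$ is a
small resolution of a Double Solid branched over a quartic with 13 nodes
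\cite{KK,poon}. Hadan \cite{hadan} proposed to look for $M$ in the
parameter space of all lines, and found ten components in the
corresponding space of touching conics. Honda \cite{honda} identified the
twistor lines for the Double Solids which carry a circle action. He
exhibits real lines which are not twistor lines, and he names the
abundance of candidates as the main difficulty. A wrong family can, in
fact, come very close to being a twistor fibration:

\begin{satz}\label{example}
Let $Z$ be a twistor space over $3\CC\PP^2$ of the 13-nodal type above.
Then a dense open subset of $Z$ is a disjoint union of real lines none of
which is a twistor line.
\end{satz}

So it has to be asked whether $(Z,\sigma)$ determines $M$ at all, and how
the twistor lines can be recognised. We prove the following.

\begin{itemize}
\item If the intersection form of $M$ is non-zero and definite, then
      $(Z,\sigma)$ has only one twistor fibration
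      (Theorem~\ref{unique}). This covers all self-dual structures on
      $n\CC\PP^2$, $n\ge1$, whatever their scalar curvature. It also
      covers all compact self-dual manifolds with positive scalar
      curvature and $b_2>0$, whatever their fundamental group. The
      conclusion fails for $S^1\times\RR\PP^3$.
\item If $M$ is moreover simply connected, the twistor lines form the only
      compact component of the space of real lines. They are exactly the
      curves along which the real deformations of a certain split bundle
      of rank two degenerate (Theorem~\ref{recognise}).
\item Compact self-dual manifolds with biholomorphic Moishezon twistor
      spaces are conformally equivalent (Corollary~\ref{moishezon}).
\end{itemize}

We know of no earlier result of this kind in comparable generality. The
classical inverse construction \cite{AHS,besse} starts from a given family
of lines. The method of \cite{honda} uses equations for $Z$, whereas here
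$Z$ need not contain any divisor.

Our approach is to compare the instantons of two fibrations. Reducible
instantons belong to both. Section~\ref{limits} shows that the property of
belonging to both survives in limits, and that a degenerating sequence of
common instantons produces a common fibre. The renormalised limits of
isomorphisms used there are familiar from Donaldson's work on stable
bundles \cite{don85}. Section~\ref{components} provides a degenerating
sequence. Its argument is Donaldson's count of reducible connections
\cite{don83,don87}, applied to a part of the moduli space and written in
equivariant cohomology. (Components through reducible instantons were used
for another purpose by Teleman \cite{teleman}.) The theorems are deduced
in Section~\ref{lines}.

\section{General Preliminaries}

We begin with the example from the Introduction.

\medskip\noindent
{\bf Proof of (\ref{example}):} The covering involution $\iota$ of the
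Double Solid acts on the complement of the exceptional curves and commutes
with $\sigma$. Consider the twistor lines $L$ which avoid these curves and
do not lie in the ramification surface. They fill a dense open set, and
each is mapped isomorphically onto a conic (\cite{hadan}, Proposition~1.1
and its proof). Hence $\iota(L)\neq L$. Since $L$ meets the ramification
surface, $\iota(L)$ meets $L$. So the real lines $\iota(L)$ are not
twistor lines.\proved

\subsection{Parameter space of real lines}

Throughout, $M$ is compact and connected. To agree with the conventions of
gauge theory we orient $M$ so that its conformal structure is
\emph{anti}-self-dual. The signature is then non-positive. We call $M$
\emph{definite} if $b^+(M)=0$ and $b^-(M)>0$. Recall that positive scalar
curvature implies $b^+(M)=0$, by the Weitzenb\"ock formula.

We use the inverse twistor construction in the following form
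(\cite{AHS}; \cite{besse}, Chapter~13). The real lines of $(Z,\sigma)$
form a real four-manifold $R$, in general disconnected, with a natural
anti-self-dual conformal structure. The twistor space of $R$ is the
incidence variety $\{(z,L)\mid z\in L\}$, and its projection to $Z$ is
locally biholomorphic. The base of any twistor fibration of $(Z,\sigma)$
is a connected component of $R$ with this conformal structure. In
particular, \emph{two twistor fibrations with one common fibre have the
same fibres}. Such fibrations are regarded as equal.

Write $L_x=\pi^{-1}(x)$ and $c_i=c_i(Z)$. Every real line $L$ has
$c_1\cdot L=4$. By the Leray--Hirsch theorem
\begin{equation}\label{split}
 H^2(Z,\QQ)=\QQ\,c_1\oplus\pi^*H^2(M,\QQ),
\end{equation}
and $\sigma^*$ acts by $-1$ on the first summand and by $+1$ on the
second. As $\sigma$ reverses the orientation of a real line, the second
summand has degree zero on \emph{every} real line.

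\subsection{Quaternionic bundles and instantons}\label{ward}

A \emph{quaternionic bundle} is a holomorphic bundle $E$ of rank two on
$Z$ with trivial determinant, together with an antiholomorphic map
$j:E\to E$ which covers $\sigma$, is antilinear on the fibres, and
satisfies $j^2=-1$. A homomorphism is \emph{real} if it commutes with $j$.
Isomorphisms of quaternionic bundles are understood to be real. These
notions do not refer to $\pi$.

An \emph{instanton} of charge $k$ is an anti-self-dual connection $A$ on
an $SU(2)$-bundle $V\to M$ with $c_2(V)=k$. Its pull-back makes $\pi^*V$ a
holomorphic bundle, and the parallel quaternionic structure of $V$ makes
this a quaternionic bundle $E_A$.

By the Ward correspondence (\cite{AHS}, Theorem~5.2) a quaternionic bundle
$E$ is of this form if and only if it is holomorphically trivial on every
$L_x$. In that case $V_x=H^0(L_x,E)$. No positivity condition is needed in
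rank two. Indeed, choose a holomorphic symplectic form $\omega$ on $E$
with $\omega(js,jt)=\overline{\omega(s,t)}$. Then $\omega(s,js)$ is real
and non-zero for $0\ne s\in V_x$, so one of $\pm\omega(s,jt)$ is a
Hermitian metric. The charge is given by $4k=c_2(E)\cdot c_1$, and
therefore does not depend on the fibration.

We need Uhlenbeck's compactness theorem (\cite{DK}, Section~4.4). Every
sequence $A_\nu$ of instantons on $V$ has a subsequence with a
\emph{limit} $(A,S)$ in the following sense. Here $A$ is an instanton on a
bundle $V_\infty\to M$, and $S\subset M$ is finite. There are
$SU(2)$-isomorphisms $\rho_\nu:V_\infty\to V$ over $M\setminus S$ such
that $\rho_\nu^*A_\nu\to A$ in $C^\infty_{\rm loc}$. Finally, as measures,
\begin{equation}\label{bubble}
 |F_{A_\nu}|^2\longrightarrow|F_A|^2+8\pi^2\sum_{x\in S}m_x\delta_x ,
 \qquad m_x\geq1 .
\end{equation}

\begin{lemma}\label{invertible}
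Let $g:E\to E'$ be a non-zero real homomorphism of quaternionic bundles.
Then $g$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item[a)] $E$ is trivial on the fibres of $\pi$, and $E'$ is trivial on
          the fibres of some twistor fibration $\pi'$ of $(Z,\sigma)$.
\item[b)] $M$ is simply connected and definite.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant of $g$ is a holomorphic function on $Z$, hence constant.
Suppose that it vanishes. The double dual $\Lambda$ of the image of $g$ is
then a $j$-invariant invertible subsheaf of $E'$. Thus
$\sigma^*c_1(\Lambda)=-c_1(\Lambda)$, and (\ref{split}) gives
$4c_1(\Lambda)=d\,c_1$ in rational cohomology. The integer $d$ is the
degree of $\Lambda$ on every real line.

The standard antilinear lift of the antipodal map of $\PP^1$ to $\OO(d)$
has square $(-1)^d$. Any other lift differs from it by a scalar $\lambda$,
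which multiplies the square by $|\lambda|^2$. Since $j^2=-1$ on $\Lambda$,
the degree $d$ is odd.

In case a) choose a point where $g\ne0$. The fibre of $\pi$ through it
gives a non-zero map $\OO^{\oplus2}\to\OO(d)$, and the fibre of $\pi'$
gives a non-zero map $\OO(d)\to\OO^{\oplus2}$. Hence $d=0$, a
contradiction.

In case b) the group $H^2(Z,\ZZ)$ is torsion free, so $c_1$ is divisible
by four. This means that $M$ is spin \cite{hitchin}. But the intersection
form of $M$ is diagonalisable over $\ZZ$ by \cite{don83}, and hence odd.
\end{proof}

\section{Bundles degenerating along a curve}\label{limits}

Let $\Gamma\subset Z$ be a compact $\sigma$-invariant curve, possibly
reducible or empty. Let $E_\nu$ and $E$ be quaternionic bundles on $Z$. We
say that $E_\nu$ \emph{converges to $E$ off $\Gamma$} if there are real
$C^\infty$ isomorphisms $u_\nu:E\to E_\nu$ over $Z\setminus\Gamma$ with
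\[
 u_\nu^{-1}\circ\dbar_{E_\nu}\circ u_\nu\longrightarrow\dbar_E
 \qquad\text{in }C^\infty_{\rm loc}(Z\setminus\Gamma).
\]
For instance, if instantons $A_\nu$ have the limit $(A,S)$, then
$E_{A_\nu}$ converges to $E_A$ off $\pi^{-1}(S)$ by means of
$u_\nu=\pi^*\rho_\nu$.

\begin{lemma}\label{twolimits}
Let $E_\nu$ converge off $\Gamma$ both to $E$ and to $E'$, by means of
$u_\nu$ and $u'_\nu$. Put $g_\nu=(u'_\nu)^{-1}u_\nu$. Then there are
numbers $a_\nu>0$ such that a subsequence of $a_\nu g_\nu$ converges in
$C^\infty_{\rm loc}(Z\setminus\Gamma)$ to a non-zero real homomorphism
$g:E\to E'$, which is defined and holomorphic on all of $Z$.
\end{lemma}

\begin{proof}
First we find a compact set $K\subset Z\setminus\Gamma$ with the following
property. Every $z\notin\Gamma$ is the centre of a closed affine disc, in
some holomorphic chart, which avoids $\Gamma$ and has its boundary in the
interior of $K$.

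Let $p\in Z$. In a chart around $p$ choose a disc
$\{p+\lambda v\mid|\lambda|\le1\}$ whose boundary misses $\Gamma$. For $z$
near $p$ and $v'$ near $v$, the boundaries of the discs $\{z+\lambda v'\}$
lie in the interior of a fixed compact set $K_p\subset Z\setminus\Gamma$.
If $z\notin\Gamma$, the directions of the affine lines through $z$ which
meet $\Gamma$ form a null set in $\PP^2$. So $v'$ can be chosen such that
the whole disc avoids $\Gamma$. As $Z$ is compact, a finite union of the
sets $K_p$ will do.

Fix a Hermitian metric on $\operatorname{Hom}(E,E')$. The section $g_\nu$
is holomorphic for an operator $\dbar_\nu$ on this bundle, and
$\dbar_\nu\to\dbar$ off $\Gamma$. The curvatures of the Chern connections
of the $\dbar_\nu$ are therefore uniformly bounded on compact subsets of
$Z\setminus\Gamma$. Take one of the above discs, with centre $z$. On it
and on its small translates, $\log|g_\nu|+C|\lambda|^2$ is subharmonic for
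a constant $C$ independent of $\nu$. Consequently
\[
 |g_\nu|\le e^C\sup_K|g_\nu|\qquad\text{in a neighbourhood of }z.
\]
Put $a_\nu^{-1}=\sup_K|g_\nu|$. Then $a_\nu g_\nu$ is locally uniformly
bounded off $\Gamma$. By elliptic estimates a subsequence converges in
$C^\infty_{\rm loc}$ to a holomorphic section $g$ with $\sup_K|g|=1$. It
is real because the $a_\nu$ are real, and it extends over $\Gamma$ by
Hartogs' theorem.
\end{proof}

The next proposition says that the lines along which instantons
concentrate can be seen from the holomorphic bundles alone.

\begin{satz}\label{support}
Let $A_\nu$ be instantons on $M$ with limit $(A,S)$, and let $E_{A_\nu}$
converge to $E'$ off $\Gamma'$. Suppose that $E'$ is trivial on the fibres
of some twistor fibration of $(Z,\sigma)$, or that $M$ is simply connected
and definite. Then
\[
 E_A\cong E'\qquad\text{and}\qquad\pi^{-1}(S)\subset\Gamma'.
\]
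\end{satz}

\begin{proof}
Apply Lemma~\ref{twolimits} with $\Gamma=\Gamma'\cup\pi^{-1}(S)$ and
$u_\nu=\pi^*\rho_\nu$, and pass to the subsequence. The limit
$g:E_A\to E'$ is an isomorphism by Lemma~\ref{invertible}.

Suppose that $x\in S$ and $L_x\not\subset\Gamma'$. Choose a small closed
ball $D$ around $x$ with $D\cap S=\{x\}$, and a smooth section of $\pi$
over $D$ which avoids $\Gamma'$. Pull all bundles back to $D$ by this
section. Then $u'_\nu:E'\to V$ and $g:V_\infty\to E'$ are isomorphisms
over the whole of $D$, and
\[
 a_\nu(u'_\nu)^{-1}\rho_\nu\longrightarrow g\qquad\text{on }\partial D .
\]
For large $\nu$, the restriction $\rho_\nu|_{\partial D}$ is therefore
homotopic through isomorphisms to $u'_\nu g|_{\partial D}$. So it extends
to a smooth complex linear isomorphism $V_\infty\to V$ over $D$.

Use this extension to regard $A_\nu$ and $A$ as connections on the same
bundle over $D$. By the Chern--Simons formula,
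\[
 \int_D\operatorname{tr}(F_{A_\nu}\wedge F_{A_\nu})
 -\int_D\operatorname{tr}(F_A\wedge F_A)
\]
is the integral over $\partial D$ of the transgression form of
$\rho_\nu^*A_\nu$ and $A$. It tends to zero, since
$\rho_\nu^*A_\nu\to A$ on $\partial D$. But the connections are
anti-self-dual, so by (\ref{bubble}) the difference tends to
$8\pi^2m_x\ne0$. This is a contradiction.
\end{proof}

\section{The components of the space of instantons}\label{components}

In this section $M$ is definite and $k>0$. Let $\MM_k$ be the moduli space
of instantons of charge $k$, including the reducible ones. The metric is
not generic, so $\MM_k$ may be singular.

A class $c\in H^2(M,\ZZ)$ with $c^2=-k$ gives a splitting
$V=\ell\oplus\ell^{-1}$ with $c_1(\ell)=c$. As $b^+=0$, the line bundle
$\ell$ has anti-self-dual connections. Modulo gauge they form a torus
$P_c$ of dimension $b=b_1(M)$, a translate of $H^1(M,\RR)/H^1(M,\ZZ)$.

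At such a connection the deformation operator $d_A^*\oplus d_A^+$ splits
into the untwisted operator and a complex linear operator with
coefficients in $\ell^2$. The latter has complex index $4k+b-1$. Fix an
orientation of $H^0(M,\RR)\oplus H^1(M,\RR)$. Together with the complex
orientation it defines an orientation $o(c)$ of the determinant line of
$d_A^*\oplus d_A^+$. The following is proved in \cite{don87}, Section~3,
for arbitrary fundamental group.

\begin{satz}[Donaldson]\label{orientation}
The determinant line bundle over the space of connections on $V$ has a
gauge invariant orientation $o$. The sign which compares $o(c)$ with $o$
is the same for all $c$ with $c^2=-k$.\proved
\end{satz}

(On an almost complex manifold this sign is, up to a constant,
$(-1)^{\chi(\ell^{-2})}$, and $\chi(\ell^{-2})\equiv\chi(\OO)+c^2$ modulo
two. The general case is reduced to this one by excision.)

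\begin{satz}\label{noncompact}
An open and closed subset $\NN\subset\MM_k$ which contains a reducible
instanton is not compact.
\end{satz}

\begin{proof}
Let $\widetilde{\mathcal B}$ be the Hilbert manifold of gauge equivalence
classes of connections, of a high Sobolev class, with a frame at a fixed
point of $M$. The diagonal circle $T\subset SU(2)$ acts on the frame. The
self-dual part of the curvature is a $T$-equivariant Fredholm section $s$
of a Hilbert bundle over $\widetilde{\mathcal B}$.

Suppose that $\NN$ is compact. Its preimage
$\widetilde\NN\subset s^{-1}(0)$ is then compact and open. The fixed locus
of $T$ in $\widetilde\NN$ is a disjoint union of $m\ge1$ tori $P_c$, where
$\ell$ denotes the summand containing the first vector of the frame.

We reduce to finite dimensions. By compactness there are a finite
dimensional representation $W$ of $T$ and an equivariant bundle map
$\varphi$, from the trivial bundle with fibre $W$ to the Hilbert bundle,
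whose image spans the cokernel of $ds$ along $\widetilde\NN$. The
solutions $(\beta,w)$ of $s(\beta)=\varphi_\beta(w)$ in a small invariant
neighbourhood of $\widetilde\NN\times\{0\}$ form a finite dimensional
$T$-manifold $U$. The projection $\psi:U\to W$ has zero set
$\widetilde\NN$, and along this set $TU-W$ is the index of $ds$. Hence
$o$, together with fixed orientations of $W$ and $\mathfrak{su}(2)$,
orients $U$.

Let $\Theta$ be an equivariant Thom form of $W$. After shrinking $U$ and
the support of $\Theta$, the form $\psi^*\Theta$ has compact support. Then
\[
 I(\alpha)=\int_U\psi^*\Theta\wedge\alpha
\]
lies in $H_T^*({\rm pt})=\RR[t]$ for every equivariant class $\alpha$.

We evaluate $I(\alpha)$ by the localisation formula \cite{AB}. Since
$b^+=0$, the untwisted operator $d^+$ is surjective. This says that
$\psi:U^T\to W^T$ is transverse to zero. So $I(\alpha)$ is a sum of
integrals over the $m$ tori. The integrand is $\alpha$ divided by the
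equivariant Euler class of the moving part of the index of $ds$. This
moving part is a complex virtual bundle of weight two and rank $4k+b$, one
dimension being contributed by the frame. By
Proposition~\ref{orientation} all tori enter with the same sign, if they
are oriented by $H^1(M,\RR)$.

Let $\gamma_1,\dots,\gamma_b$ be a basis of $H_1(M,\ZZ)$ modulo torsion.
Let $\mathbb V$ be the universal bundle on
$M\times\widetilde{\mathcal B}$, and take the product of slant products
\[
 \alpha=\prod_{i=1}^b c_2^T(\mathbb V)/\gamma_i
 \qquad(\alpha=1\text{ if }b=0).
\]
On $M\times P_c$ we have $c_2^T(\mathbb V)=-(c+t+\Omega)^2$. Here
$\Omega\in H^1(M)\otimes H^1(P_c)$ is the class of the Poincar\'e bundle,
which is the same for all $c$. Thus $\alpha|_{P_c}$ is $\pm(2t)^b$ times
the orientation class, with a sign independent of $c$. Only the leading
term $(2t)^{4k+b}$ of the Euler class contributes, and
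\[
 I(\alpha)=\pm\,m\,(2t)^{-4k}.
\]
This is not a polynomial, a contradiction.
\end{proof}

\section{The parameter space of twistor lines}\label{lines}

\subsection{Uniqueness of the fibration}

\begin{theorem}\label{unique}
Let $M$ be definite, with twistor space $(Z,\sigma)$.
\begin{enumerate}
\item[a)] $(Z,\sigma)$ has only one twistor fibration.
\item[b)] Let $(Z',\sigma')$ be the twistor space of any $M'$. Every
          biholomorphism $Z\to Z'$ which intertwines $\sigma$ and
          $\sigma'$ is induced by a conformal diffeomorphism $M\to M'$.
\item[c)] If $M$ is simply connected, it is the only compact connected
          component of the space of real lines.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $\pi':Z\to M'$ be a second twistor fibration. Choose
$c\in H^2(M,\ZZ)$ with $k=-c^2>0$, and put
\[
 \NN=\{A\in\MM_k\mid E_A\text{ is trivial on every fibre of }\pi'\}.
\]
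This set is open, because triviality of a bundle on $\PP^1$ is an open
condition and $M'$ is compact. It contains the reducible instantons,
because $\pi^*\ell$ has degree zero on every real line.

Let $A_\nu\in\NN$ have the limit $(A,S)$. By Section~\ref{ward} the
bundles $E_{A_\nu}$ also come from instantons $A'_\nu$ of charge $k$ on
$M'$. A subsequence of these has a limit $(A',S')$. So $E_{A_\nu}$
converges off $(\pi')^{-1}(S')$ to a bundle $E'$ which is trivial on the
fibres of $\pi'$. Proposition~\ref{support} gives
\[
 E_A\cong E'\qquad\text{and}\qquad\pi^{-1}(S)\subset(\pi')^{-1}(S').
\]
If $S$ is empty, the first assertion shows that $A\in\NN$. Thus $\NN$ is
closed in $\MM_k$. By Proposition~\ref{noncompact} it is not compact, so
some sequence in $\NN$ has a limit with $S\ne\emptyset$. The second
assertion now shows that $\pi$ and $\pi'$ have a common fibre. Hence they
are equal.

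b) The biholomorphism carries the fibration of $Z'$ to a twistor fibration
of $(Z,\sigma)$. Now apply a).

c) The twistor space of a compact component of $R$ is compact and
connected, and it maps locally biholomorphically to $Z$. This map is a
covering, and $Z$ is simply connected. So the component is the base of a
twistor fibration, and a) applies.
\end{proof}

\noindent
{\bf Remark:} The hypothesis $b^->0$ cannot be dropped, even for positive
scalar curvature. Regard $\mathbb H^2$ as $\CC^4$ by right multiplication.
The twistor space of $S^1\times\RR\PP^3$ is the quotient of
$\{(u:v)\in\PP^3\mid u,v\ne0\}$ by the group generated by
\[
 \delta(u:v)=(2u:v)\qquad\text{and}\qquad\gamma(u:v)=(-u:v).
\]
The real structure is $\sigma(u:v)=(uj:vj)$, and the fibration is induced
by $uv^{-1}$. The biholomorphism $\phi(u:v)=(ui:v)$ commutes with $\delta$
and $\gamma$, and $\phi\sigma\phi^{-1}=\gamma\sigma$. On the quotient it
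therefore commutes with $\sigma$. But it maps the twistor line $\{(v:v)\}$
to the curve $\{(vi:v)\}$, which lies over the surface $\{viv^{-1}\}$. So
this twistor space has a second twistor fibration with the same real
structure.

\subsection{Twistor lines as degeneration loci}

Let $M$ be simply connected and definite. The twistor lines can then be
described in terms of $(Z,\sigma)$ alone.

Choose a $\sigma$-invariant class $e\in H^2(Z,\ZZ)$ with
$e^2\cdot c_1=-4$. Such classes are the pull-backs of the classes of
square $-1$ on $M$, and these exist by \cite{don83}. Since
$H^1(Z,\OO)=0$ (cf.~\cite{hitchin}), the pull-back of the corresponding
anti-self-dual line bundle is the only holomorphic line bundle $\Lambda$
with class $e$. The bundle
\[
 E_0=\Lambda\oplus\sigma^*\bar\Lambda\cong\Lambda\oplus\Lambda^{-1}
\]
is quaternionic in a tautological way, and it comes from a reducible
instanton $A_0$ of charge one. By a \emph{real deformation} of $E_0$ we
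mean a quaternionic bundle which, up to isomorphism, is joined to $E_0$ by
a path of quaternionic bundles. Along the path the smooth bundle and $j$
are fixed, and $\dbar$ varies continuously in the $C^\infty$ topology.

\begin{theorem}\label{recognise}
Let $M$ be simply connected and definite.
\begin{enumerate}
\item[a)] Every real deformation of $E_0$ comes from an instanton of
          charge one.
\item[b)] An irreducible compact $\sigma$-invariant curve $C\subset Z$ is
          a twistor line if and only if some sequence of real deformations
          of $E_0$ converges to the trivial bundle off $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Along a path starting at $E_0$, consider the parameter values at which
the bundle is trivial on all twistor lines. They form a non-empty open
set. This set is closed by Uhlenbeck's theorem and
Proposition~\ref{support} with $\Gamma'=\emptyset$. The charge is constant
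along the path.

b) Let real deformations converge to the trivial bundle off $C$. By a)
they come from instantons of charge one, and a subsequence of these has a
limit $(A,S)$. By Proposition~\ref{support} the bundle $E_A$ is trivial.
So $A$ has charge zero and $S$ is a single point $x$. The same proposition
gives $L_x\subset C$, hence $C=L_x$.

Conversely, let $\NN\subset\MM_1$ consist of the instantons which, up to
gauge, are joined to $A_0$ by a path of instantons. The Kuranishi models
of $\MM_1$ are real analytic sets modulo compact groups, and real analytic
sets are locally path connected. So $\NN$ is open and closed. By
Proposition~\ref{noncompact} it is not compact.

Now use Donaldson's collar theorem \cite{don83}, which holds for every
metric. It says that the complement of a suitable compact subset of
$\MM_1$ is diffeomorphic to $M\times(0,\varepsilon)$, and that as
$\lambda\to0$ the instanton $(x,\lambda)$ has the limit
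$(\text{trivial connection},\{x\})$. The collar is connected and meets
$\NN$, so it lies in $\NN$. This gives the required sequence for every
$L_x$.
\end{proof}

\subsection{The real structures of a twistor space}

Finally, $\sigma$ itself is to be recovered from $Z$.

\begin{theorem}\label{complex}
Let $M$ be definite, and suppose that $\Aut(Z)$ has finitely many
connected components. Let $\sigma'$ be a real structure for which
$(Z,\sigma')$ is the twistor space of some $M'$. Then $\sigma'$ is
conjugate to $\sigma$ under $\Aut(Z)$, and $M'$ is conformally equivalent
to $M$.
\end{theorem}

\begin{proof}
The Chern numbers of $Z$ are (\cite{hitchin})
\[
 c_1c_2=24(1-b_1),\qquad c_1^3=16(4-4b_1-b_2),
\]
where $b_i=b_i(M)$. They do not both vanish. This has two consequences.
First, every holomorphic vector field on $Z$ has a zero, by Bott's theorem
\cite{bott}. Secondly, one of $c_2$ and $c_1^2$ defines a non-zero linear
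form on $H^2(Z,\QQ)$. A real structure fixes both classes and reverses the
orientation of $Z$, so this form vanishes on its invariant subspace. By
(\ref{split}), applied to both fibrations, $\sigma$ and $\sigma'$ act in
the same way on $H^2(Z,\QQ)$. The same holds for all conjugates of
$\sigma'$.

The holomorphic and antiholomorphic automorphisms of $Z$ form a Lie group
with finitely many components. In such a group every compact subgroup lies
in a maximal one, and the maximal ones are conjugate under the identity
component. After conjugating $\sigma'$ we may thus assume that $\sigma$
and $\sigma'$ lie in a common compact subgroup. Put $\tau=\sigma\sigma'$.
The closure $H$ of the group generated by $\tau$ is compact and abelian,
and $\sigma$ acts on it by inversion.

We claim that $H$ is finite. Let $Y$ be in its Lie algebra. The vector
field $X=iY$ is $\sigma$-invariant, so it comes from a conformal vector
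field on $M$. As $M$ is not the sphere, its conformal group is compact
\cite{ferrand}. Hence the abelian group $\exp(\CC X)$ has compact closure.
At a zero of $X$ its derivative is a bounded entire matrix function, and
so is the identity. An element of a compact transformation group which
fixes a point and its tangent space is trivial. Thus $X=0$, and the claim
follows.

So $\sigma$ and $\sigma'$ generate a finite dihedral group. If $\tau$ has
odd order, then $\sigma$ and $\sigma'$ are conjugate under a power of
$\tau$, and Theorem~\ref{unique} completes the proof.

Suppose that $\tau$ has order $2q$, and put $\iota=\tau^q$. This
involution commutes with $\sigma$. By Theorem~\ref{unique} it is induced
by a non-trivial orientation preserving conformal involution of $M$, which
acts trivially on $H^2(M,\QQ)$. By the $G$-signature theorem \cite{AS},
the signature of $M$ equals the self-intersection number of the
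two-dimensional part of the fixed locus. The signature is not zero, so
there is a fixed surface. At a point $x$ of this surface, $\iota$ acts on
$T_xM$ with eigenvalues $1,1,-1,-1$. It therefore acts on the sphere $L_x$
by a half turn, and $\sigma\iota$ fixes a circle in $L_x$. On the other
hand, $\sigma\iota$ is conjugate in the dihedral group to $\sigma$ or to
$\sigma'$, and these have no fixed points. This is a contradiction.
\end{proof}

\begin{folg}\label{moishezon}
Let $M$ and $M'$ be compact self-dual manifolds whose twistor spaces are
biholomorphic and Moishezon. Then $M$ and $M'$ are conformally equivalent.
\end{folg}

\begin{proof}
By \cite{campana} both manifolds are homeomorphic to $n\CC\PP^2$, where
$n=b_2(Z)-1$. If $n=0$, they are conformally flat and simply connected,
hence conformal to the round sphere by Kuiper's theorem.

Let $n>0$. If $D$ is a big divisor on $Z$, then so is $D+\sigma(D)$. By
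(\ref{split}) its class is a multiple of $c_1$. So every automorphism of
$Z$ preserves a big class. On a Moishezon manifold the automorphisms
preserving a big class form a group with finitely many components
(\cite{JM}, Corollary~1.3). Hence Theorem~\ref{complex} applies.
\end{proof}

In particular, a small resolution of a 13-nodal Double Solid is the
twistor space of at most one self-dual conformal manifold. If it is a
twistor space, Theorem~\ref{recognise} selects its twistor lines from the
lifts of the touching conics and their limits.

\medskip\noindent
{\bf Remark:} These results concern a threefold which is known to be a
twistor space. They do not decide which threefolds are twistor spaces. Two
further questions are not answered here. One is whether
Theorem~\ref{unique} holds for indefinite $M$, where
Proposition~\ref{noncompact} is not available. The other is whether the
assumption on $\Aut(Z)$ in Theorem~\ref{complex} is necessary.

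\end{document}
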